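\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\partial\bar{\partial}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Berezin--Toeplitz operators, peak sections,\\ and random zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_k$ be a Gaussian holomorphic section of the $k$-th power of a positive line bundle over a compact K\"ahler manifold, and let $T_k$ be a Berezin--Toeplitz operator whose principal symbol is real and vanishes transversally. Ancona and Le Floch determined the expected zero current of $T_ks_k$ to second order, both globally and in balls of radius of order $k^{-1/2}$. We give a short proof of their theorems, with the same hypotheses, constants and error terms. It requires neither the asymptotics of the Bergman kernel nor the symbolic calculus of Berezin--Toeplitz operators. Instead, we apply $T_k^*$ to a single coherent state, using H\"ormander's $L^2$ estimate and Taylor's formula. The universal constant of the theory, previously computed with hypergeometric functions, comes from a one-line recursion on the dimension.
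\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{2020 Mathematics Subject Classification.} 32L05, 32A60, 53D50, 60G15.

\emph{Key words and phrases.} Berezin--Toeplitz operators, peak sections, Kodaira maps, random zeros.}}

\section{Introduction}

How much of a classical observable can be seen in the zeros of the states produced by its quantization? Ancona and Le Floch \cite{AF} showed that, if the input state is random, one sees every regular level of the observable. In a small ball centered on that level, the expected amount of zeros deviates from equidistribution by an order of magnitude more than it does elsewhere.

Their proof starts from the subprincipal term of the kernel of a product of two Berezin--Toeplitz operators \cite{Cha,MM}. This formula rests in turn on the off-diagonal description of the Bergman kernel \cite{BS,DLM}. The related results of Drewitz, Liu and Marinescu \cite{DrLM1,DrLM2} on noncompact manifolds also use expansions of Berezin--Toeplitz kernels, and we know of no earlier proof that avoids them. The purpose of this paper is to prove all the main results of \cite{AF} without this machinery.

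\subsection{Framework}

Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $n$, and let $(L,h)$ be a Hermitian holomorphic line bundle with curvature $-i\omega$. Thus $\omega=i\ddb\phi$ whenever $e^{-\phi}$ is the squared norm of a local holomorphic frame. Norms $|\cdot|_\omega$ and geodesic balls $B(x,r)$ refer to the Riemannian metric $\omega(\cdot,j\,\cdot)$, where $j$ is the complex structure. The metric $h^k$ and the volume form $\omega^n/n!$ define a Hermitian product $\langle\cdot,\cdot\rangle$ and a norm $\|\cdot\|$ on $L^2(M,L^k)$. We write $\Pi_k$ for the orthogonal projector onto $H^0(M,L^k)$.

\paragraph{Berezin--Toeplitz operators.} These are the sequences of endomorphisms of $H^0(M,L^k)$ of the form
\[ T_k=\Pi_kf(\cdot,k)+R_k,\qquad f(\cdot,k)\sim f+k^{-1}f_1+k^{-2}f_2+\cdots\ \text{ in }\Cc^\infty(M,\C), \]
where $\|R_k\|=O(k^{-N})$ for all $N$. \emph{Throughout the paper, the principal symbol $f$ is real-valued and vanishes transversally}, meaning that $\dd f\neq0$ on $f^{-1}(0)$. The operator $T_k$ need not be self-adjoint.

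\paragraph{Random sections and Kodaira maps.} Given an orthonormal basis $e_1,\dots,e_{N_k}$ of $H^0(M,L^k)$ and independent standard complex Gaussian variables $\alpha_\ell$, set
\[ s_k=\sum_{\ell}\alpha_\ell e_\ell,\qquad \Phi_{T_k}=[T_ke_1:\dots:T_ke_{N_k}],\qquad B_k=\sum_{\ell}|T_ke_\ell|^2_{h^k}. \]
The twisted Kodaira map $\Phi_{T_k}$ is defined where $B_k>0$. The Fubini--Study form is $\omega_{FS}=i\ddb\log\sum|Z_\ell|^2$ in homogeneous coordinates, so that on this set
\begin{equation}\label{eq:theta}
\Theta_k:=\Phi_{T_k}^*\omega_{FS}-k\omega=i\ddb\log B_k .
\end{equation}
For $T_k=\mathrm{Id}$, the smooth convergence of $\frac1k\Theta_k$ to zero is the theorem of Tian \cite{Tian}, in the form given by Zelditch \cite{Zel}. Its application to random zeros is due to Shiffman and Zelditch \cite{SZ}.

\subsection{Main results}

The four theorems below are due to Ancona and Le Floch. Our contribution is their proof.

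\subsubsection{Convergence and non-convergence of the Fubini--Study forms}

\begin{thm}[{\cite[Theorems 1.1--1.3]{AF}}]\label{thm:currents}
For $k$ large, $\Phi_{T_k}$ is defined on all of $M$. The function $\log f^2$ is integrable, and $\Theta_k\to i\ddb\log f^2$ as currents. In particular, $\frac1k\Phi_{T_k}^*\omega_{FS}\to\omega$ as currents.
\end{thm}

The last convergence is smooth away from the zeros of $f$, and fails at each of them.

\begin{thm}[{\cite[Theorem 1.4]{AF}}]\label{thm:pointwise}
The forms $\frac1k\Phi_{T_k}^*\omega_{FS}$ tend to $\omega$ in the $\Cc^\infty$ topology on compact subsets of $M\setminus f^{-1}(0)$. If $f(x)=0$, then
\[ \Big(\frac1k\Phi_{T_k}^*\omega_{FS}-\omega\Big)_x\longrightarrow\frac{4i(\partial f\wedge\bar\partial f)_x}{|\dd f(x)|^2_\omega}. \]
\end{thm}

\subsubsection{Fubini--Study forms at Planck scale}

For a smooth $(n-1,n-1)$-form $\varphi$, define $F_\varphi$ on $M$ and $L_\varphi$ on $M\setminus f^{-1}(0)$ by
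\[ i\partial f\wedge\bar\partial f\wedge\varphi=F_\varphi\frac{\omega^n}{n!},\qquad i\ddb\log f^2\wedge\varphi=L_\varphi\frac{\omega^n}{n!}. \]
Let $V_n(R)$ be the volume of the Euclidean ball of radius $R$ in $\R^{2n}$, and let
\begin{equation}\label{eq:Cn}
C_n(R)=\frac{2^n\pi^n(n-1)!}{(2n-2)!}\,r_n(2R^2),\qquad r_n(X)=\sum_{\ell=0}^{n-1}\binom{n-\frac32}{\ell}X^\ell-(1+X)^{n-\frac32}.
\end{equation}

\begin{thm}[{\cite[Theorems 1.5, 1.7 and Corollary 1.6]{AF}}]\label{thm:planck}
For all $x\in M$ and $R>0$,
\[ \int_{B(x,\frac R{\sqrt k})}\Theta_k\wedge\varphi=
\begin{cases}
k^{-n+1}\dfrac{2F_\varphi(x)}{|\dd f(x)|_\omega^2}\,C_n(R)+O(k^{-n+\frac12})&\text{if }f(x)=0,\\[4mm]
k^{-n}L_\varphi(x)V_n(R)+O(k^{-n-\frac12})&\text{if }f(x)\neq0.
\end{cases} \]
Moreover $C_n(R)>0$, and for $\varphi=\frac{\omega^{n-1}}{(n-1)!}$ the main term in the first case is $k^{-n+1}C_n(R)$.
\end{thm}

\subsubsection{Applications to random zeros}

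Let $Z_s$ be the current of integration over the zero divisor of a holomorphic section $s$.

\begin{thm}[{\cite[Theorems 1.9 and 1.10]{AF}}]\label{thm:random}
In the sense of currents,
\[ \frac1k\E[Z_{T_ks_k}]\longrightarrow\frac\omega{2\pi},\qquad \E[Z_{T_ks_k}]-\frac{k\omega}{2\pi}\longrightarrow\frac i{2\pi}\ddb\log f^2. \]
For all $x\in M$, $R>0$ and every smooth $(n-1,n-1)$-form $\varphi$,
\[ \int_{B(x,\frac R{\sqrt k})}\Big(\E[Z_{T_ks_k}]-\frac{k\omega}{2\pi}\Big)\wedge\varphi=
\begin{cases}
k^{-n+1}\dfrac{F_\varphi(x)C_n(R)}{\pi|\dd f(x)|_\omega^2}+O(k^{-n+\frac12})&\text{if }f(x)=0,\\[4mm]
k^{-n}\dfrac{L_\varphi(x)V_n(R)}{2\pi}+O(k^{-n-\frac12})&\text{if }f(x)\neq0.
\end{cases} \]
\end{thm}

\subsubsection{Method and related work}

Up to a constant, $B_k(x)=\|T_k^*\xi\|^2$, where $\xi$ is the coherent state at $x$. To first order, $T_k^*$ multiplies $\xi$ by $f(x)+\partial f_x$, because the projector discards the antiholomorphic half of $\dd f_x$. The two resulting terms are almost orthogonal. Hence $B_k$ is nearly proportional to $f^2+\frac1{2k}|\dd f|^2_\omega$, and all four theorems can be read off from this function.

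The step that makes this rigorous is Lemma \ref{lem:proj}. It splits a section concentrated at $x$ into a part fixed by $\Pi_k$, a part killed by $\Pi_k$ (both up to negligible errors), and a smaller section of the same kind. No kernel is constructed, no operators are composed, and no curvature term or subprincipal symbol is computed. Apart from textbook facts (Cauchy's estimates, the Landau--Kolmogorov inequality and the Poincar\'e--Lelong formula), the only result we quote is H\"ormander's estimate.

Several ingredients are borrowed. Correcting cut-off polynomials with H\"ormander's estimate is Tian's method of peak sections \cite{Tian}. The same estimate underlies the proofs of the Bergman kernel expansion in \cite{BBS,HKSX,LL}. The closest to our argument is that of Hezari, Kelleher, Seto and Xu \cite{HKSX}, who expand the rescaled weight that we call $W$ and then solve for the coefficients of a local reproducing kernel. Toeplitz operators acting on peak sections appear in the work of Chan, Leung and Li \cite{CLL}. Statements like Lemma \ref{lem:proj} are known as consequences of the Bergman kernel expansion, see for instance \cite[Lemma 2.1]{And}; the point here is that a direct proof takes a few lines. Differentiating an expansion by interpolation is a standard device in semiclassical analysis, and Section \ref{sec:random} repeats an argument of \cite{SZ}.

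\subsubsection*{Organization of the paper}

Section \ref{sec:background} establishes the estimate for $B_k$. Theorems \ref{thm:currents} and \ref{thm:pointwise} are deduced from it in Section \ref{sec:kodaira}, Theorem \ref{thm:planck} in Section \ref{sec:planck}, and Theorem \ref{thm:random} in Section \ref{sec:random}.

\section{Background and the main estimate}\label{sec:background}

\subsection{Framework}\label{sec:framework}

From now on $k$ is large and $\eps=k^{-1/2}$. We write $O(\eps^\infty)$ for a quantity that is $O(\eps^N)$ for all $N$. Sections are always estimated in the $L^2$ norm. H\"ormander's estimate (\cite{Hor}, \cite[Chapter VIII]{Dem}, applied to $L^k\otimes K_M^{-1}$) provides a constant $C$ such that, for $k$ large and every smooth section $u$ of $L^k$,
\begin{equation}\label{eq:hormander}
\|u-\Pi_ku\|\le C\eps\,\|\bar\partial u\|.
\end{equation}

\paragraph{Local coordinates.} Let $U$ be a small closed ball in a holomorphic chart, over which $L$ has a holomorphic frame $\tau_0$ with $|\tau_0|_h^2=e^{-\phi}$. For $x\in U$, an affine change of variables depending smoothly on $x$ gives holomorphic coordinates $z$ centered at $x$ with $\omega_x=\frac i2\sum\dd z_j\wedge\dd\bar z_j$. By Taylor's formula, $\phi=\Re q_x(z)+\frac12|z|^2+\psi(z)$, where $q_x$ is a holomorphic polynomial of degree at most two and $\psi=O(|z|^3)$. With the frame $\tau=e^{q_x/2}\tau_0$ and the Lebesgue measure $\lambda$, we get
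\[ |\tau|_h^2=e^{-\frac12|z|^2-\psi(z)},\qquad\frac{\omega^n}{n!}=J(z)\,\dd\lambda(z),\qquad J(0)=1, \]
where $\psi$ and $J>0$ are smooth in $(x,z)$.

Cover $M$ by the interiors of finitely many such $U$. Choose $\delta>0$ such that all these coordinates are defined, with $|\psi|\le\frac18|z|^2$, for $|z|\le\delta$. Fix a smooth radial function $0\le\chi\le1$ on $\C^n$, compactly supported in $\{|z|<\delta\}$ and equal to $1$ near $0$. All estimates in this section are uniform in $x\in U$.

\paragraph{Rescaling.} Put $z=\eps w$ and
\[ \dd\gamma=(2\pi)^{-n}e^{-\frac12|w|^2}\dd\lambda(w),\qquad\dd\gamma_\eps=\chi(\eps w)\,\dd\gamma,\qquad W(w)=J(\eps w)\,e^{-\eps^{-2}\psi(\eps w)}. \]
Thus $\gamma$ is the standard Gaussian measure of $\R^{2n}$. To a function $H(w)$ we associate the section
\[ [H]=(2\pi\eps^2)^{-n/2}\chi(z)H(z/\eps)\,\tau^k, \]
extended by zero to $M$. Changing variables gives
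\begin{equation}\label{eq:product}
\big\langle[H_1],[H_2]\big\rangle=\int H_1\overline{H_2}\,\chi(\eps w)^2\,W\,\dd\gamma .
\end{equation}
Dividing by $W$ removes the geometry altogether: if $s\in H^0(M,L^k)$ is written locally as $s=(2\pi\eps^2)^{-n/2}S(w)\tau^k$, then $S$ is holomorphic and
\begin{equation}\label{eq:flat}
\big\langle s,[H/W]\big\rangle=\int S\,\overline H\,\dd\gamma_\eps .
\end{equation}

\subsection{Peak sections}

By a \emph{polynomial} we mean a polynomial in $(w,\bar w)$ whose coefficients are smooth functions of $x\in U$, independent of $k$.

\begin{defn}
A family $u=(u_{k,x})$ of elements of $L^2(M,L^k)$ is a \emph{peak} with \emph{profile} $p_0$ if there are polynomials $p_0,p_1,\dots$ such that $u=\sum_{j<N}\eps^j[p_j]+O(\eps^N)$ for every $N$.
\end{defn}

The first lemma is just Taylor's formula.

\begin{lemma}\label{lem:taylor}
Let $p,q$ be polynomials, let $u,v$ be peaks with profiles $p,q$, and let $g\in\Cc^\infty(M,\C)$.
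\begin{enumerate}
\item[(i)] $[p/W]$ is a peak with profile $p$.
\item[(ii)] $\langle u,v\rangle$ has a uniform asymptotic expansion $\sum_{j\ge0}\eps^jc_j(x)$, with $c_j\in\Cc^\infty(U)$ and $c_0=\int p\bar q\,\dd\gamma$. In particular $\|u\|=O(1)$.
\item[(iii)] $\eps^{-1}(g-g(x))u$ is a peak with profile $\dd g_x(w)\,p$. In particular $gu$ is a peak.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\eps w|\le\delta$, the function $\eps^{-2}\psi(\eps w)=\int_0^1(1-t)D^2\psi(t\eps w)(w,w)\,\dd t$ is bounded by $\frac18|w|^2$. It vanishes at $\eps=0$, and each of its $\eps$-derivatives is bounded by a polynomial in $|w|$. Taylor's formula in $\eps$ therefore gives polynomials $W_j^\pm$ such that
\[ W^{\pm1}=1+\sum_{0<j<N}\eps^jW_j^\pm+O\big(\eps^N(1+|w|)^{3N}e^{\frac18|w|^2}\big). \]
Likewise $\eps^{-1}(g(\eps w)-g(0))=\dd g_x(w)+\cdots$ expands into polynomials, with remainder $O(\eps^N|w|^{N+1})$. Insert these expansions and bound the remainders with \eqref{eq:product}. At worst one integrates a polynomial times $e^{\frac38|w|^2}$ against $\gamma$, which gives a finite result. Finally, removing the cut-off from the $\gamma$-integral of a polynomial costs $O(\eps^\infty)$.
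\end{proof}

The measures $\gamma$ and $\gamma_\eps$ are rotation invariant. So for both of them the monomials $w^\alpha$ are pairwise orthogonal, and a polynomial $p$ is orthogonal to $w^\alpha$ when $|\alpha|>\deg p$. The orthogonal projection of $p$ onto the holomorphic polynomials in $L^2(\gamma)$ is thus the finite sum
\[ Pp=\sum_\alpha\frac{\int p\,\bar w^\alpha\,\dd\gamma}{\int|w^\alpha|^2\,\dd\gamma}\,w^\alpha . \]
Define $P_\eps p$ by the same formula with $\gamma_\eps$ in place of $\gamma$. The coefficients of $P_\eps p-Pp$ are $O(\eps^\infty)$.

\begin{lemma}\label{lem:proj}
If $u$ is a peak with profile $p$, then $\Pi_ku$ is a peak with profile $Pp$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:taylor}(i), there is a peak $u'$ such that
\[ u=[Pp]+\big[(p-Pp)/W\big]+\eps u'. \]
The first term is holomorphic outside the support of $\dd\chi$, and on that support $|\tau^k|$ is exponentially small. By \eqref{eq:hormander}, $\Pi_k$ fixes this term up to $O(\eps^\infty)$.

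The second term is $[(p-P_\eps p)/W]+O(\eps^\infty)$. Now $p-P_\eps p$ is $\gamma_\eps$-orthogonal to every $w^\alpha$. Expanding $S$ in a power series in \eqref{eq:flat}, we see that $\Pi_k[(p-P_\eps p)/W]=0$. Hence
\[ \Pi_ku=[Pp]+\eps\,\Pi_ku'+O(\eps^\infty). \]
Apply this formula to $u'$, and continue. After $N$ steps the remainder is $O(\eps^N)$, because peaks are bounded and $\|\Pi_k\|\le1$.
\end{proof}

\subsection{Berezin--Toeplitz operators}

The following weak form of \cite[Corollary 2.3]{AF} is all that we need. The values of $a$ and $b$ will play no role.

\begin{prop}\label{prop:main}
There are constants $\kappa_k>0$ and functions $a,b\in\Cc^\infty(M,\R)$ such that $\beta_k:=\kappa_kB_k$ satisfies, in every $\Cc^m$ norm,
\begin{equation}\label{eq:main}
\beta_k=(1+\eps a)f^2+\eps^2\Big(\frac12|\dd f|_\omega^2+bf\Big)+O(\eps^3).
\end{equation}
\end{prop}

\begin{proof}
\emph{The coherent state.} Let $\xi=\Pi_k[1/W]$. By the two lemmas, $\xi$ is a peak with profile $1$. For $s\in H^0(M,L^k)$, Equation \eqref{eq:flat} and the mean value property give $\langle s,\xi\rangle=\gamma_\eps(\C^n)S(0)$. So $|\langle s,\xi\rangle|^2=\kappa_k|s(x)|^2_{h^k}$, where $\kappa_k=(2\pi\eps^2)^n\gamma_\eps(\C^n)^2$ does not depend on $x$. Taking $s=T_ke_\ell$ and summing over $\ell$, we obtain
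\[ \beta_k(x)=\|T_k^*\xi\|^2 . \]

\emph{The uniform expansion.} We have $T_k^*\xi=f(x)\xi+\eps\eta$, with
\[ \eta=\Pi_k\Big(\eps^{-1}\big(\overline{f(\cdot,k)}-f(x)\big)\xi\Big)+O(\eps^\infty),\qquad\overline{f(\cdot,k)}\sim f+\eps^2\bar f_1+\cdots. \]
Write $\dd f_x(w)=l+\bar l$, where $l=\partial f_x(w)$ is complex linear. By the two lemmas again, $\eta$ is a peak with profile $P(l+\bar l)=l$. Now
\[ \beta_k(x)=f(x)^2\|\xi\|^2+2\eps f(x)\Re\langle\eta,\xi\rangle+\eps^2\|\eta\|^2 . \]
By Lemma \ref{lem:taylor}(ii), the three Hermitian products have complete expansions with smooth coefficients. Their leading terms are respectively
\[ 1,\qquad\int l\,\dd\gamma=0,\qquad\int|l|^2\,\dd\gamma=\frac12\int\dd f_x(w)^2\,\dd\gamma=\frac12|\dd f(x)|_\omega^2 . \]
Hence $\beta_k$ has a uniform expansion $\sum_j\eps^jb_j$ on $U$, with $b_j$ smooth, which begins as in \eqref{eq:main}.

\emph{Derivatives.} In the fixed chart containing $U$, we have $\beta_k=|G_k|^2e^{-k\phi}$ with $G_k$ holomorphic and $\C^{N_k}$-valued. We have just seen that $\beta_k=O(1)$ on $M$, so $|G_k|=O(e^{k\phi(x)/2})$ on the ball of radius $1/k$ around $x\in U$. Cauchy's estimates on this ball and the Leibniz rule give the crude bound $\|\beta_k\|_{\Cc^m(U)}=O(k^m)$ for all $m$. By the Landau--Kolmogorov inequality on $U$, the remainder $E_N=\beta_k-\sum_{j<N}\eps^jb_j$ satisfies
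\[ \|E_N\|_{\Cc^m}^2\le C\,\|E_N\|_{\Cc^0}\|E_N\|_{\Cc^{2m}}=O(\eps^{N-4m}). \]
The choice $N=4m+6$ proves \eqref{eq:main} in $\Cc^m(U)$. A partition of unity patches the functions $a$ and $b$ together.
\end{proof}

\section{Kodaira maps and Fubini--Study forms}\label{sec:kodaira}

Since $\kappa_k$ is a constant, Equation \eqref{eq:theta} reads $\Theta_k=i\ddb\log\beta_k$.

\subsection{Convergence as currents}

\begin{proof}[Proof of Theorem \ref{thm:currents}]
Let $Q_\eps=f^2+\frac{\eps^2}2|\dd f|_\omega^2$. By transversality, $f^2+|\dd f|_\omega^2$ has a positive minimum. So there is $c>0$ such that $Q_\eps\ge c(f^2+\eps^2)$ for $\eps\le1$. By \eqref{eq:main}, $\beta_k-Q_\eps=O(\eps(f^2+\eps^2))$, and therefore
\[ \beta_k=Q_\eps\,(1+O(\eps))\quad\text{uniformly on }M. \]
In particular $\beta_k>0$ for $k$ large, which means that $\Phi_{T_k}$ is defined everywhere.

Near each of its zeros $f$ can be taken as a real coordinate, so $\log f^2$ is integrable. As $\log f^2\le\log Q_\eps\le\log Q_1$, dominated convergence gives $\log\beta_k\to\log f^2$ in $L^1(M)$. It remains to apply $i\ddb$.
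\end{proof}

\subsection{Pointwise behavior}

On compact subsets of $M\setminus f^{-1}(0)$, Equation \eqref{eq:main} immediately gives
\begin{equation}\label{eq:outside}
\Theta_k=i\ddb\log f^2+O(\eps)\quad\text{in every $\Cc^m$ norm.}
\end{equation}
At a zero $x$ of $f$, we rescale before differentiating. In the coordinates of Section \ref{sec:framework}, let $\rho_\eps$ be the holomorphic map $w\mapsto z=\eps w$. We regard forms at $x$ as constant forms on $\C^n$, and we set
\[ \nu(t)=\log(1+2t^2). \]

\begin{lemma}\label{lem:scaling}
Suppose that $f(x)=0$, and let $t=\dd f_x(w)/|\dd f(x)|_\omega$. Uniformly for bounded $w$,
\[ \rho_\eps^*\Theta_k=\nu''(t)\,\frac{i(\partial f\wedge\bar\partial f)_x}{|\dd f(x)|_\omega^2}+O(\eps). \]
\end{lemma}

\begin{proof}
In the $\Cc^2$ norm on bounded sets, $\eps^{-1}f(\eps w)=\dd f_x(w)+O(\eps)$. In the same norm, \eqref{eq:main} then yields
\[ \eps^{-2}\beta_k(\eps w)=\tfrac12|\dd f(x)|_\omega^2\,(1+2t^2)+O(\eps). \]
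The main term is bounded below by a positive constant, so $\rho_\eps^*\Theta_k=i\ddb(\nu(t))+O(\eps)$. Since $t$ is linear, $\ddb(\nu(t))=\nu''(t)\,\partial t\wedge\bar\partial t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
The first claim follows from \eqref{eq:outside}. The second is Lemma \ref{lem:scaling} at $w=0$, where $\rho_\eps^*\Theta_k=\frac1k(\Theta_k)_x$ and $\nu''(0)=4$.
\end{proof}

\section{Estimates at Planck scale}\label{sec:planck}

In the coordinates $z$, the Riemannian metric is Euclidean up to $O(|z|)$. Consequently, for some constant $C$,
\begin{equation}\label{eq:balls}
\{|w|<R-C\eps\}\subset\rho_\eps^{-1}\big(B(x,R\eps)\big)\subset\{|w|<R+C\eps\}.
\end{equation}

\subsection{Estimates on the zero set}

We first identify the universal constant.

\begin{lemma}\label{lem:constant}
For $R>0$, we have $\displaystyle\frac12\int_{|w|<R}\nu''(\Re w_1)\,\dd\lambda(w)=C_n(R)>0$.
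\end{lemma}

\begin{proof}
Denote the left-hand side by $I_n(X)$, where $X=2R^2$. For $n=1$, the divergence theorem gives
\[ I_1(X)=\frac12\int_0^{2\pi}\nu'(R\cos\theta)R\cos\theta\,\dd\theta=\int_0^{2\pi}\Big(1-\frac1{1+X\cos^2\theta}\Big)\dd\theta=2\pi\Big(1-\frac1{\sqrt{1+X}}\Big). \]
Thus $I_1=2\pi r_1>0$. By Fubini's theorem,
\[ I_{n+1}(X)=\int_{2|w_{n+1}|^2<X}I_n\big(X-2|w_{n+1}|^2\big)\,\dd\lambda(w_{n+1})=\frac\pi2\int_0^XI_n(Y)\,\dd Y, \]
so every $I_n$ is positive. The functions $r_n$ of \eqref{eq:Cn} satisfy $r_{n+1}(0)=0$ and $r_{n+1}'=(n-\frac12)r_n$. By induction,
\[ I_n=2\pi\prod_{j=1}^{n-1}\frac{\pi}{2j-1}\;r_n=\frac{2^n\pi^n(n-1)!}{(2n-2)!}\,r_n.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planck} when $f(x)=0$]
After a unitary change of coordinates, $t=\Re w_1$. We have $\rho_\eps^*\varphi=\eps^{2n-2}(\varphi_x+O(\eps))$ on bounded sets. Lemma \ref{lem:scaling} and \eqref{eq:balls} then give
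\[ \int_{B(x,R\eps)}\Theta_k\wedge\varphi=\eps^{2n-2}\Big(\frac{F_\varphi(x)}{|\dd f(x)|_\omega^2}\int_{|w|<R}\nu''(\Re w_1)\,\dd\lambda(w)+O(\eps)\Big), \]
and the integral on the right is $2C_n(R)$ by Lemma \ref{lem:constant}. Finally $i\partial t\wedge\bar\partial t=\frac i4\dd w_1\wedge\dd\bar w_1$, so that $F_\varphi(x)=\frac12|\dd f(x)|_\omega^2$ when $\varphi=\frac{\omega^{n-1}}{(n-1)!}$.
\end{proof}

\subsection{Estimates outside the zero set}

\begin{proof}[Proof of Theorem \ref{thm:planck} when $f(x)\neq0$]
By \eqref{eq:outside}, $\Theta_k\wedge\varphi=(L_\varphi(x)+O(\eps))\frac{\omega^n}{n!}$ on $B(x,R\eps)$. By \eqref{eq:balls}, this ball has volume $\eps^{2n}(V_n(R)+O(\eps))$. Multiplying the two estimates gives the result.
\end{proof}

\section{Distribution of zeros of random sections}\label{sec:random}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We argue as in \cite[Lemma 3.1]{SZ}. Take $k$ so large that $B_k>0$ on $M$. At each point of $M$, the random variable $Y=\log\big(|T_ks_k|^2_{h^k}/B_k\big)$ has the law of $\log|\alpha_1|^2$. So $Y$ is integrable on the product of $M$ with the probability space, and $\E[Y]$ is a constant function on $M$. In particular, almost surely $T_ks_k$ vanishes identically on no open set. The Poincar\'e--Lelong formula $2\pi Z_s=k\omega+i\ddb\log|s|^2_{h^k}$ and \eqref{eq:theta} give
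\[ 2\pi\langle Z_{T_ks_k},\varphi\rangle=\int_M(k\omega+\Theta_k)\wedge\varphi+i\int_MY\,\ddb\varphi . \]
The last term has expectation zero, by the theorems of Fubini and Stokes. Hence $\E[Z_{T_ks_k}]-\frac{k\omega}{2\pi}$ is the smooth form $\frac1{2\pi}\Theta_k$, and we conclude with Theorems \ref{thm:currents} and \ref{thm:planck}.
\end{proof}

\end{document}
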